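\documentclass[aps,pre,amsmath,amssymb,onecolumn]{revtex4-1}
\newcommand{\z}{\boldsymbol{z}}
\newcommand{\ep}{\boldsymbol{\varepsilon}}
\newcommand{\Pf}{\mathsf{P}}
\newcommand{\Rb}{\mathsf{R}}
\newcommand{\Ec}{\mathsf{E}}
\newcommand{\Stot}{\Delta S_{\rm tot}}
\newcommand{\Smed}{\Delta S_{\rm med}}
\newcommand{\Sex}{\Delta S_{\rm ex}}
\newcommand{\Shk}{\Delta S_{\rm hk}}
\newcommand{\pst}{p^{\rm st}}
\newcommand{\pir}{p^{\rm ir}}
\newcommand{\Lr}{L_{\rm rev}}
\newcommand{\Li}{L_{\rm ir}}
\newcommand{\KL}{\mathcal{D}}
\begin{document}
\title{Dividing entropy production in full phase space without a remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a stochastic system has variables that are odd under time reversal, the established divisions of its fluctuating entropy production into excess and house-keeping parts leave a third contribution that obeys no integral fluctuation theorem. It is shown that, over any prescribed time interval, this remainder can be eliminated. The entropy production is divided along each trajectory into two contributions, both of which obey integral fluctuation theorems for arbitrary driving and every positive initial density. The reference is the echo state, the distribution restored by a round trip through the forward and time-reversed processes, which is shown to exist for a broad class of inertial systems. This is the only such division in which the house-keeping part depends on the trajectory alone and the excess part can be removed by a suitable preparation. It recovers the adiabatic and non-adiabatic entropy productions for even variables and in the overdamped limit. It depends on the interval, and its excess part is non-zero in an asymmetric stationary state; both features are proved to be unavoidable. Explicit results are given for harmonic heat conduction and for a driven particle on a ring.
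\end{abstract}
\maketitle

\section{Introduction}

Fluctuation theorems have turned the second law from an inequality between averages into an identity satisfied by an ensemble of trajectories. They were first found for thermostatted deterministic systems \cite{ECM,GC} and were soon extended to driven and stochastic ones \cite{Jarzynski,Kurchan,LS,Crooks}. An entropy production can be assigned to a single realisation of a Markov process by comparing its probability with that of its time reverse \cite{Seifert}. This quantity obeys an integral fluctuation theorem (IFT), $\langle\exp(-\Stot)\rangle=1$, so that its mean is non-negative and its negative values are exponentially rare.

A system held away from equilibrium produces entropy even when its distribution is steady, and Oono and Paniconi proposed separating this house-keeping cost from an excess \cite{OP}. If all variables are even under time reversal, the result is a pair of contributions, called adiabatic and non-adiabatic, each with its own IFT \cite{HS,SS,EVdB}. Velocities spoil this picture. Spinney and Ford \cite{SFprl,SF} found $\Stot=\Delta S_1+\Delta S_2+\Delta S_3$, where the first two terms obey IFTs but the third does not and can have a negative mean. Lee, Kwon and Park \cite{LKP} gave a different three-term division for jump processes, and Yeo et al.\ \cite{Yeo} a one-parameter family for diffusions. Each of these again has a term without an IFT, and the three-term picture is still the one quoted in recent work \cite{DZZ}. Variational methods \cite{MN,DSI} give two non-negative mean rates, and have been applied to master equations with odd variables \cite{KDYI}, but their house-keeping part is built from the current distribution and is not a property of the trajectory alone. The same does not apply to the mismatch cost of Kolchinsky and Wolpert \cite{KW}, which is measured from a fixed, least dissipative initial state. That cost obeys an IFT, but no IFT valid for all initial states is supplied for what remains.

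In this paper we show that the remainder is a consequence of taking the stationary state as the reference, and that exactly one other choice removes it. That choice is the echo state. It was introduced by Becker et al.\ \cite{echo} as a special initial condition under which a detailed fluctuation theorem holds (see also \cite{SFped,GQ}). Our contribution is to use it as the reference for all other initial conditions. We obtain two IFTs with nothing left over, prove that the division is unique, determine how the earlier divisions emerge from it, and solve two examples.

\section{Two contributions to entropy production}
\label{sec:two}

We work in the setting of \cite{SF}, with $k_B=1$. The coordinates $\z=(z_1,\ldots,z_n)$ are real or periodic, and time reversal sends them to $\ep\z=(\varepsilon_1z_1,\ldots,\varepsilon_nz_n)$ with $\varepsilon_i=\pm1$. They obey the Ito stochastic differential equations (SDEs)
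\begin{equation}
dz_i=\left[A_i^{\rm rev}(\z,t)+A_i^{\rm ir}(\z,t)\right]dt+\sqrt{2D_i(\z,t)}\,dW_i ,
\label{sde}
\end{equation}
where $A_i^{\rm rev}(\ep\z,t)=-\varepsilon_iA_i^{\rm rev}(\z,t)$, $A_i^{\rm ir}(\ep\z,t)=\varepsilon_iA_i^{\rm ir}(\z,t)$ and $D_i(\ep\z,t)=D_i(\z,t)$. Each coordinate is either noisy, with $D_i>0$, or has $D_i=A_i^{\rm ir}=0$. Control parameters are taken to be even.

Fix an interval $0\le t\le\tau$. Let $\Pf$ be the operator that carries an initial density to the final one, let $\Pf^{\rm R}$ be the same for the reversed protocol, and write $(\ep f)(\z)=f(\ep\z)$. By a \emph{preparation} we mean any positive probability density $p_0$, and we put $p_\tau=\Pf p_0$. All preparations give probability zero to the same sets of trajectories, and identities between path functionals are meant up to such sets. An average over trajectories starting at $\z$ is written $\langle\cdot\rangle_{\z}$.

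We use two properties of the dynamics. First, the transition densities are strictly positive. Second, the medium entropy change $\Smed$ is the logarithm of the ratio of the conditional probability densities of a trajectory $\vec{\z}$ and of its reverse $\z^\dagger(t)=\ep\z(\tau-t)$ under the reversed protocol \cite{SF,CG}. That is, for every non-negative functional $G$,
\begin{equation}
\int d\z\,\left\langle G[\vec{\z}]\,e^{-\Smed}\right\rangle_{\z}
=\int d\z\,\left\langle G[\vec{\z}^{\,\dagger}]\right\rangle^{\rm R}_{\z}.
\label{micro}
\end{equation}
The total entropy production is
\begin{equation}
\Stot=\Smed+\ln p_0(\z(0))-\ln p_\tau(\z(\tau)).
\end{equation}
Choosing $G=a(\z(0))\,b(\z(\tau))$ in Eq.~(\ref{micro}), with $a$ arbitrary, gives
\begin{equation}
\left\langle b(\z(\tau))\,e^{-\Smed}\right\rangle_{\z}=(\Rb b)(\z),\qquad \Rb=\ep\Pf^{\rm R}\ep ,
\label{return}
\end{equation}
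for almost every $\z$.

Now let $f_0$ be a positive probability density, to be used as a reference, and let $f_\tau=\Pf f_0$. Then $\Stot=\Sex^f+\Shk^f$, where
\begin{align}
\Sex^f&=\ln\frac{p_0(\z(0))}{f_0(\z(0))}-\ln\frac{p_\tau(\z(\tau))}{f_\tau(\z(\tau))},\label{exf}\\
\Shk^f&=\Smed+\ln f_0(\z(0))-\ln f_\tau(\z(\tau)).\label{hkf}
\end{align}
If the coefficients are constant in time and $f_0$ is the stationary density $\pst$, these are the quantities $\Delta S_1$ and $\Delta S_2+\Delta S_3$ of \cite{SF}.

Let $P(\z'|\z)$ be the transition density. Given the end point $\z'$, the starting point has density $p_0(\z)P(\z'|\z)/p_\tau(\z')$. Hence
\begin{equation}
\left\langle e^{-\Sex^f}\,\middle|\,\z(\tau)=\z'\right\rangle
=\frac{1}{f_\tau(\z')}\int d\z\,P(\z'|\z)f_0(\z)=1
\label{backward}
\end{equation}
for every reference. For the other term we condition on the starting point, and Eq.~(\ref{return}) with $b=f_\tau$ gives
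\begin{equation}
\left\langle e^{-\Shk^f}\right\rangle_{\z}=\frac{(\Ec f_0)(\z)}{f_0(\z)},\qquad
\Ec=\Rb\Pf=\ep\Pf^{\rm R}\ep\Pf .
\label{forward}
\end{equation}
Conditional averages of these two kinds are familiar from the martingale approach to fluctuation relations \cite{ChG,Manzano}, and the first underlies the IFT of \cite{KW}. The point here is that Eq.~(\ref{backward}) places no demand on $f_0$, so that the reference is free to be fixed by Eq.~(\ref{forward}).

The operator $\Ec$ describes Loschmidt's thought experiment: run the process, invert the odd variables, run the reversed protocol, and invert them again. It conserves probability. An \emph{echo state} \cite{echo} is a probability density with
\begin{equation}
\Ec q_0=q_0 .
\label{echo}
\end{equation}
It is positive, because the kernel of $\Ec$ is. There is also at most one. The difference $g$ of two distinct echo states would take both signs, giving $|g|=|\Ec g|<\Ec|g|$, whereas $|g|$ and $\Ec|g|$ have the same integral.

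We define $\Sex$ and $\Shk$ by putting $f_0=q_0$ and $f_\tau=q_\tau=\Pf q_0$ in Eqs.~(\ref{exf}) and (\ref{hkf}). Averaging Eqs.~(\ref{backward}) and (\ref{forward}) then shows that, for every preparation,
\begin{equation}
\Stot=\Sex+\Shk,\qquad
\left\langle e^{-\Sex}\right\rangle=1,\qquad
\left\langle e^{-\Shk}\right\rangle=1 .
\label{main}
\end{equation}
Both means are therefore non-negative. In terms of the relative entropy $\KL(p\|q)=\int p\ln(p/q)$, and provided that $\KL(p_0\|q_0)$ is finite, the second law is strengthened to
\begin{equation}
\langle\Stot\rangle\ \ge\ \langle\Sex\rangle=\KL(p_0\|q_0)-\KL(p_\tau\|q_\tau)\ \ge\ 0 .
\label{second}
\end{equation}
With odd variables, the corresponding inequality for the reference $\pst$ is false, as example II will recall.

Three further properties follow at once. First, the reversed process has the echo state $\ep q_\tau$, which it carries to $\ep q_0$. Its house-keeping contribution thus satisfies $\Shk^{\rm R}[\vec{\z}^{\,\dagger}]=-\Shk[\vec{\z}]$, so that $\Shk$ changes sign under time reversal as a heat should.

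Second, if the protocol is constant then $\Ec=(\ep\Pf)^2$. In that case $\ep\Pf q_0$ is also an echo state, and uniqueness gives
\begin{equation}
q_\tau=\ep q_0 .
\label{mirror}
\end{equation}
The reference is then the distribution that evolves into its own mirror image. It is the stationary law, just after an inversion, of the process in which the velocities are inverted at intervals $\tau$.

Third, a long process may be cut at any times $t_0<t_1<\cdots<t_N$, each interval being given its own echo state and the contributions being added. Equation (\ref{main}) still holds. For $\Shk$, the Markov property and Eq.~(\ref{forward}) remove the factors of $e^{-\Shk}$ one at a time, starting from the last interval. For $\Sex$, Eq.~(\ref{backward}) removes them starting from the first. In particular $e^{-\Shk(t_k)}$ is a martingale, and Doob's inequality gives
\begin{equation}
{\rm Prob}\left[\min_k\Shk(t_k)\le-s\right]\le e^{-s},\qquad s>0,
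\end{equation}
as is known for the overdamped house-keeping heat \cite{CGNR}.

It remains to ask whether an echo state exists. We prove in appendix \ref{app:exist} that it does, for every $\tau>0$ and every protocol, in the inertial systems
\begin{equation}
dx_j=v_jdt,\qquad
m\,dv_j=\left[-m\gamma v_j-(Kx)_j+F_j(x,t)\right]dt+\sqrt{2m\gamma T_j(x,t)}\,dW_j ,
\label{kramers}
\end{equation}
with $j=1,\ldots,d$ and $\z=(x,v)$. Here either $x$ lies on a torus and $K=0$, or $x\in\mathbb{R}^d$ and $K$ is symmetric and positive definite. The functions $F_j$, $T_j>0$ and $1/T_j$ are smooth and bounded, with bounded derivatives. The forces need not be conservative, and neither they nor the temperature differences need be small. The temperature gradient and the driven ring studied in \cite{SF} both belong to this class.

\section{Expressions for $\Sex$ and $\Shk$}
\label{sec:sde}

To compare with \cite{SF} we need the contributions in terms of probability currents. For a smooth positive function $f(\z,t)$, define
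\begin{equation}
J_i^{\rm ir}[f]=A_i^{\rm ir}f-\partial_i(D_if),\qquad w_i[f]=J_i^{\rm ir}[f]/f ,
\end{equation}
and write the Fokker-Planck operator as $\Lr+\Li$, with $\Lr f=-\nabla\cdot(A^{\rm rev}f)$ and $\Li f=-\nabla\cdot J^{\rm ir}[f]$. The parities of the coefficients imply
\begin{equation}
\ep\Lr\ep=-\Lr,\qquad \ep\Li\ep=\Li .
\label{parity}
\end{equation}
The medium entropy change found in \cite{SF} has the Stratonovich form
\begin{equation}
d\Smed={\sum_i}'\frac{a_i}{D_i}\circ\left(dz_i-A_i^{\rm rev}dt\right)-\nabla\cdot A^{\rm rev}\,dt,
\qquad a_i=A_i^{\rm ir}-\partial_iD_i ,
\label{smed}
\end{equation}
where the prime restricts the sum to noisy coordinates. Since $w_i=a_i-D_i\partial_i\ln f$, subtracting $d\ln f$ gives
\begin{equation}
d\Smed-d\ln f={\sum_i}'\frac{w_i}{D_i}\circ\left(dz_i-A_i^{\rm rev}dt\right)-\frac{\partial_tf-\Lr f}{f}\,dt .
\end{equation}
Conversion to Ito form adds $D_i\partial_i(w_i/D_i)\,dt$ to the $i$th term of the sum. The drift of that term is then $w_ia_i/D_i+\partial_iw_i=w_i^2/D_i+\partial_i(fw_i)/f$, and so
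\begin{equation}
d\Smed-d\ln f={\sum_i}'\left(\frac{w_i[f]^2}{D_i}dt+\sqrt{\frac{2}{D_i}}\,w_i[f]\,dW_i\right)
-\frac{\partial_tf-\Lr f+\Li f}{f}\,dt .
\label{identity}
\end{equation}

The echo supplies two interpolations between $q_0$ and $q_\tau$. The outward leg $q(\z,t)$ solves $\partial_tq=(\Lr+\Li)q$. For the return leg, let $g(\z,s)$ evolve from $\ep q_\tau$ under the reversed protocol, and put $\hat q(\z,t)=g(\ep\z,\tau-t)$. Equations (\ref{parity}) and (\ref{echo}) give
\begin{equation}
\partial_t\hat q=(\Lr-\Li)\hat q,\qquad \hat q(\cdot,0)=q_0,\qquad \hat q(\cdot,\tau)=q_\tau .
\label{hat}
\end{equation}
The last term of Eq.~(\ref{identity}) vanishes for $f=\hat q$, leaving
\begin{equation}
\Shk={\sum_i}'\int_0^\tau\left(\frac{w_i[\hat q]^2}{D_i}dt+\sqrt{\frac{2}{D_i}}\,w_i[\hat q]\,dW_i\right).
\label{hksde}
\end{equation}

For the means we assume, as in \cite{SF}, that the densities are smooth and decay fast enough for the Ito integral to average to zero and for boundary terms to vanish. The currents of $p$ and $q$ satisfy $J_i[p]/p-J_i[q]/q=w_i[p]-w_i[q]=-D_i\partial_i\ln(p/q)$. One integration by parts therefore gives $d\KL(p\|q)/dt=-\sum_i\int d\z\,pD_i[\partial_i\ln(p/q)]^2$, and we obtain
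\begin{align}
\langle\Sex\rangle&={\sum_i}'\int_0^\tau dt\int d\z\,\frac{p}{D_i}\left(\frac{J_i^{\rm ir}[p]}{p}-\frac{J_i^{\rm ir}[q]}{q}\right)^2,\label{exmean}\\
\langle\Shk\rangle&={\sum_i}'\int_0^\tau dt\int d\z\,\frac{p}{D_i}\left(\frac{J_i^{\rm ir}[\hat q]}{\hat q}\right)^2.\label{hkmean}
\end{align}
These become the formulae of \cite{SF} for $\langle\Delta S_1\rangle$ and $\langle\Delta S_2\rangle$ on replacing $q$ by $\pst$ and $\hat q$ by $\ep\pst$.

This comparison shows where the third term comes from. For a constant protocol, $\pst$ and $\ep\pst$ solve the same two equations as $q$ and $\hat q$. Any pair of solutions leaves a remainder equal to the change in $\ln(\hat q/q)$ along the trajectory. For the stationary pair this is
\begin{equation}
\Delta S_3=\psi(\z(0))-\psi(\z(\tau)),\qquad \psi(\z)=\ln\frac{\pst(\z)}{\pst(\ep\z)} .
\label{s3}
\end{equation}
For the echo pair it is zero, because the two legs meet at both ends.

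\section{Uniqueness of the division}
\label{sec:unique}

Consider an arbitrary division $\Stot=X+H$ on $[0,\tau]$ into an excess $X$ and a house-keeping part $H$, subject to three requirements.
\begin{itemize}
\item[(i)] $H$ is a functional of the trajectory that does not depend on the preparation.
\item[(ii)] $X$ and $H$ obey IFTs for every preparation.
\item[(iii)] $\langle X\rangle=0$ for at least one preparation.
\end{itemize}
The first says that $H$, like a heat, can be evaluated on a single run without knowledge of the ensemble. The third says that the excess is avoidable. All three hold for the adiabatic and non-adiabatic entropy productions of an even system under a constant protocol. We assume nothing about the form of $H$; it need not, for instance, be an integral along the trajectory.

Let $f_0$ be the preparation in (iii). For it, $\langle e^{-X}-1+X\rangle=0$. The quantity being averaged is positive unless $X=0$, so $X$ vanishes almost surely and $H$ equals the total entropy production for this preparation, which is $\Shk^f$. By (i), $H=\Shk^f$ for every preparation. Equation (\ref{forward}) now gives
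\begin{equation}
\left\langle e^{-H}\right\rangle=\int d\z\,p_0(\z)\,\frac{(\Ec f_0)(\z)}{f_0(\z)} .
\label{test}
\end{equation}
Both $f_0$ and $\Ec f_0$ are normalised. If they differed, their ratio would exceed $1+\eta$ on a set of positive measure for some $\eta>0$, and a preparation with nearly all its weight there would give $\langle e^{-H}\rangle>1$. Hence $f_0$ is the echo state. Conversely, $\Sex$ and $\Shk$ satisfy (i) and (ii), and they satisfy (iii) with $p_0=q_0$. We conclude that \emph{a division satisfying} (i)--(iii) \emph{exists if and only if there is an echo state, and it is then} $X=\Sex$, $H=\Shk$.

One might want two more things of such a division, and neither can be had in general.

The first is that the excess should vanish in the stationary state of a constant protocol. By the argument just given, this forces $q_0=\pst$, and Eq.~(\ref{mirror}) then requires $\pst=\ep\pst$. Thus \emph{if the stationary state is asymmetric, no division satisfying} (i) \emph{and} (ii) \emph{has zero mean excess in that state}. Equation (\ref{test}) shows moreover that, for every such system and every $\tau$, some preparation has $\langle e^{-\Delta S_2-\Delta S_3}\rangle>1$.

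For the systems (\ref{kramers}) this applies to every stationary state that produces entropy. With a constant protocol, Eq.~(\ref{smed}) becomes
\begin{equation}
d\Smed=\sum_j\left[\frac{F_j-(Kx)_j}{T_j}\,v_j+\frac{mv_j^2}{2}\,v\cdot\nabla_x\frac{1}{T_j}\right]dt-d\sum_j\frac{mv_j^2}{2T_j}.
\label{smedk}
\end{equation}
The bracket is odd in $v$, so a symmetric stationary state has $\langle\Stot\rangle=0$.

The second wish is for a division that is local in time, so that no interval has to be chosen. Take a system (\ref{kramers}) and suppose that $\Stot=X+H_1+\cdots+H_M$, with any number of house-keeping terms of the form
\begin{equation}
dH_k=\alpha_k(\z,t)\,dt+\sum_j\beta_{kj}(\z,t)\,dW_j .
\end{equation}
Let the coefficients be continuous, polynomially bounded and independent of the preparation. Suppose that $X$ and every $H_k$ obey IFTs on every interval $[s,s+h]$, for every preparation at time $s$. Jensen's inequality then gives
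\begin{equation}
0\le\langle H_k\rangle\le\langle\Stot\rangle .
\label{sandwich}
\end{equation}
Dividing the first inequality by $h$ and letting $h\to0$ gives $\int p\,\alpha_k\ge0$ for every preparation $p$ with finite moments. Hence $\alpha_k\ge0$.

For the second inequality we use the local Maxwellian
\begin{equation}
f(\z,t)=\rho(x)\prod_j\sqrt{\frac{m}{2\pi T_j(x,t)}}\exp\left[-\frac{mv_j^2}{2T_j(x,t)}\right],
\end{equation}
with $\rho$ uniform on the torus or Gaussian on $\mathbb{R}^d$. It has $w_i[f]=0$. Prepare the system in $f(\cdot,s)$. The mean of $\Smed-\Delta\ln f$ exceeds $\langle\Stot\rangle$ by the relative entropy of $p$ to $f$ at time $s+h$, so Eq.~(\ref{identity}) gives
\begin{equation}
\langle\Stot\rangle\le-\int_s^{s+h}dt\,\left\langle\frac{\partial_tf-\Lr f}{f}\right\rangle=o(h).
\end{equation}
The last step holds because the function being averaged is continuous and polynomially bounded, and at $t=s$ its mean is $\int d\z\,(\partial_tf-\Lr f)=0$. Equation (\ref{sandwich}) now gives $\int f\alpha_k\le0$, so $\alpha_k=0$. Then $\langle H_k\rangle=0$, and the IFT forces $H_k=0$. Thus \emph{an inertial system has no non-trivial division of this local kind in which every term obeys an IFT}. No rearrangement of the terms in \cite{SF,Yeo} could have removed the remainder.

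\section{Relation to earlier divisions}
\label{sec:limits}

We next check that $\Shk$ behaves as a house-keeping contribution should. Consider first a constant protocol with a stationary state. If $\pst=\ep\pst$, as is always so for even variables, then $\pst$ is the echo state, and
\begin{equation}
\Sex=\Delta S_1,\qquad\Shk=\Delta S_2
\end{equation}
for every $\tau$. The same holds for a stepwise protocol cut at its steps. Whether or not $\pst$ is symmetric, we show in appendix \ref{app:db} that $\Shk$ vanishes identically if and only if detailed balance holds, meaning that $\Stot=0$ in the stationary state. Otherwise $\langle\Shk\rangle>0$ for every preparation and every $\tau$.

For long intervals, take a system (\ref{kramers}) with a constant protocol and a fixed preparation. We show in appendix \ref{app:exist} that $q_\tau\to\pst$ and $q_0\to\ep\pst$ exponentially fast in $L^1$, and that
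\begin{equation}
\Sex-\Delta S_1-\psi(\z(0))\to0,\qquad
\Shk-\Delta S_2+\psi(\z(\tau))\to0
\label{long}
\end{equation}
in probability as $\tau\to\infty$. Comparison with Eq.~(\ref{s3}) shows what becomes of $\Delta S_3$: its initial term joins the excess, and its final term joins the house-keeping part. We also show that $\langle\Sex\rangle$ stays bounded as $\tau\to\infty$ if the preparation has finite entropy and finite mean energy. Thus $\Shk$ carries all of the mean entropy production that grows with time.

For short intervals, take the SDEs (\ref{sde}) on a torus, with smooth time-dependent coefficients and all $D_i>0$. Cut a process of fixed duration into intervals no longer than $h$. Let $\pir(\z,t)$ be the normalised solution of $\Li\pir=0$, which is the instantaneous stationary state of the dynamics with the reversible drift deleted. We show in appendix \ref{app:short} that
\begin{equation}
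\Shk=\sum_i\int\left(\frac{w_i[\pir]^2}{D_i}dt+\sqrt{\frac{2}{D_i}}\,w_i[\pir]\,dW_i\right)+O(h)
\label{short}
\end{equation}
in root mean square, and that both IFTs survive the limit. For even variables $\pir=\pst$, and we recover the adiabatic and non-adiabatic entropy productions of \cite{EVdB} under continuous driving. With odd variables, Eq.~(\ref{short}) gives a two-term division that is local in time. This does not conflict with section \ref{sec:unique}, which concerned the systems (\ref{kramers}), where a local Maxwellian carries no irreversible current.

Finally, take a system (\ref{kramers}) on a torus with a single uniform temperature $T$ and a static force $F(x)$. Let $m\to0$ with $\tau$ and $\zeta=m\gamma$ fixed, and with the preparation fixed as a density of $x$ and $v\sqrt{m/T}$. We show in appendix \ref{app:od} that
\begin{equation}
\Shk\to\int_0^\tau\left[\frac{F(\bar x)}{T}-\nabla\ln\rho^{\rm st}(\bar x)\right]\circ d\bar x
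\label{od}
\end{equation}
in probability. Here $\bar x$ is the overdamped process driven by the same noise, and $\rho^{\rm st}$ is its stationary density. The limit is the house-keeping heat of \cite{HS,SS} divided by $T$.

To summarise, the main result is the division (\ref{main}), with the representations (\ref{hksde})--(\ref{hkmean}) and the uniqueness proved in section \ref{sec:unique}. Equations (\ref{long})--(\ref{od}) connect it to the three-term, the even-variable and the overdamped theories.

\section{Example I: Harmonic Heat Conduction}

Consider Eq.~(\ref{kramers}) with $F=0$ and constant temperatures $T_j$. This is a network of coupled oscillators, each attached to its own bath. The drift is $\Gamma\z$, and the stationary covariance $C$ is determined by
\begin{equation}
\Gamma=\begin{pmatrix}0&1\\-K/m&-\gamma\end{pmatrix},\qquad
\Gamma C+C\Gamma^{\rm T}+\frac{2\gamma}{m}\begin{pmatrix}0&0\\0&{\rm diag}(T_j)\end{pmatrix}=0 .
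\end{equation}
The mean power delivered to bath $j$ is $-\langle v_j(Kx)_j\rangle$. Heat is therefore carried by the position-velocity correlations, which are the entries in which $C$ and $\ep C\ep$ differ.

A centred Gaussian with covariance $C_0$ evolves into one with covariance $C+e^{\Gamma\tau}(C_0-C)e^{\Gamma^{\rm T}\tau}$. Equation (\ref{mirror}) requires this to be $\ep C_0\ep$. With $N=\ep e^{\Gamma\tau}$, the condition reads $C_0-C=\ep C\ep-C+N(C_0-C)N^{\rm T}$, and its solution is
\begin{equation}
C_0=C+\sum_{k=0}^\infty N^k\,(\ep C\ep-C)\,(N^{\rm T})^k .
\end{equation}
The series converges because $N$ is a strict contraction in the energy norm (appendix \ref{app:exist}). It is a covariance, being the limit of those obtained by applying $\ep\Pf$ repeatedly to $\pst$, and it is non-singular because $\Pf$ has a density. If $\Delta Q_j$ is the heat delivered to bath $j$, then
\begin{equation}
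\Shk=\sum_j\frac{\Delta Q_j}{T_j}
+\frac12\z(\tau)^{\rm T}\ep C_0^{-1}\ep\,\z(\tau)-\frac12\z(0)^{\rm T}C_0^{-1}\z(0).
\end{equation}
This combination of heats and end points obeys an IFT however the network is prepared, and so does its complement in $\Stot$. In the stationary state the complement has mean
\begin{equation}
\langle\Sex\rangle^{\rm st}=\frac12{\rm tr}\left[C_0^{-1}(C-\ep C\ep)\right].
\end{equation}
By section \ref{sec:unique} this is positive whenever heat flows. As $\tau\to\infty$ it tends to $\KL(\pst\|\ep\pst)$, which measures how well the direction of time can be told from a single snapshot.

\section{Example II: Driven Particle on a Ring}

We now take the model used in \cite{SF} to exhibit the third contribution. A particle moves on a ring at uniform temperature under a spatially uniform force $F(t)$, whose time dependence we leave arbitrary. We seek $q$ and $\hat q$ uniform in $x$ and Gaussian in $v$, with variance $T/m$ and means $\mu(t)$ and $\hat\mu(t)$. Their evolution equations reduce to
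\begin{equation}
\dot\mu=-\gamma\mu+F/m,\qquad\dot{\hat\mu}=\gamma\hat\mu+F/m,
\end{equation}
and the echo condition is $\mu=\hat\mu$ at $t=0$ and $t=\tau$. The solution is $\mu=y-\dot y/\gamma$ and $\hat\mu=-y-\dot y/\gamma$, where
\begin{equation}
y-\frac{\ddot y}{\gamma^2}=\frac{F(t)}{m\gamma},\qquad y(0)=y(\tau)=0 .
\label{bvp}
\end{equation}

Here $D_v=\gamma T/m$, and $w_v[\hat q]=-\gamma\hat\mu$ does not depend on the state. By Eq.~(\ref{hksde}), $\Shk$ is Gaussian with variance twice its mean, and its distribution is the same for every preparation. Integrating by parts and using Eq.~(\ref{bvp}), we find
\begin{equation}
\langle\Shk\rangle=\frac{m}{\gamma T}\int_0^\tau(\gamma y+\dot y)^2dt=\frac1T\int_0^\tau Fy\,dt .
\end{equation}
Expanding $F(t)=\sqrt{2/\tau}\sum_{k\ge1}F_k\sin(k\pi t/\tau)$ gives
\begin{equation}
\langle\Shk\rangle=\frac{1}{m\gamma T}\sum_{k\ge1}\frac{F_k^2}{1+(k\pi/\gamma\tau)^2},
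\qquad\text{whereas}\qquad
\langle\Delta S_2\rangle=\frac{1}{m\gamma T}\sum_{k\ge1}F_k^2 .
\label{filter}
\end{equation}
The earlier quantity charges for every component of the force, including those too rapid for the particle to follow. This is why it can exceed the total. The new one weights each component by the response of the particle.

Since $\langle\Shk\rangle$ is independent of the preparation here, it equals the least mean entropy production attainable in the interval. In this example $\Sex$ is therefore also the mismatch cost of \cite{KW}. In general the least dissipative state and the echo state are defined by different conditions. When the former is a positive density, section \ref{sec:unique} shows that the complement of the mismatch cost obeys an IFT for all preparations only if the two coincide.

For a constant force, $\mu(\tau)=-\mu(0)=(F/m\gamma)\tanh(\gamma\tau/2)$. With $\Delta x$ the total displacement, Eqs.~(\ref{hkf}) and (\ref{smedk}) give
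\begin{align}
\Shk&=\frac FT\left[\Delta x-\frac{v(0)+v(\tau)}{\gamma}\tanh\frac{\gamma\tau}{2}\right],\\
\langle\Shk\rangle&=\frac{F^2\tau}{m\gamma T}\left[1-\frac{\tanh(\gamma\tau/2)}{\gamma\tau/2}\right].
\end{align}
The last bracket is $(\gamma\tau)^2/12$ to leading order for short intervals, in line with the absence of a local division. It tends to one when the interval is much longer than the velocity relaxation time.

Finally, consider the force reversal of \cite{SF}, in units $m=\gamma=T=1$. The system is stationary with $F=1$ until the force is switched to $F=-1$ at the start of the interval. Integrating the rates given there yields
\begin{equation}
\langle\Delta S_1\rangle=2(1-e^{-2\tau}),\qquad
\langle\Delta S_2\rangle=\tau,\qquad
\langle\Delta S_3\rangle=-4(1-e^{-\tau}),
\end{equation}
with sum $\langle\Stot\rangle=\tau-2(1-e^{-\tau})^2$. The second term always exceeds the total. For small $\tau$ so does the first, and $\langle\Delta S_2+\Delta S_3\rangle\simeq-3\tau$ is negative.

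In the present division, $p_0$ and $q_0$ are unit-variance Gaussians whose means differ by $1-\tanh(\tau/2)$, and this difference decays as $e^{-t}$. Equation (\ref{second}) then gives the first of
\begin{equation}
\langle\Sex\rangle=2e^{-2\tau}\tanh(\tau/2),\qquad
\langle\Shk\rangle=\tau-2\tanh(\tau/2).
\end{equation}
Both are positive for all $\tau>0$. They add up to the same total, because $(1-e^{-2\tau})\tanh(\tau/2)=(1-e^{-\tau})^2$. The excess tends to zero for long intervals because the old stationary state is the mirror image of the new one, and so is the limit of the echo state.

\section{Discussion and Conclusions}

We have shown that odd variables do not prevent the entropy production from being divided into two parts that each obey an IFT. What is needed is to measure the excess from the echo state instead of the stationary state. Under a constant protocol the two coincide for even variables, which is why the distinction does not arise in the overdamped theory. Under requirements (i)--(iii) no other division is possible.

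The division has a price. It refers to a chosen interval, and the contributions for one long interval generally differ from the sums over its parts. Its excess does not vanish in an asymmetric stationary state, although for the systems (\ref{kramers}) the mean excess remains bounded while the total grows. Section \ref{sec:unique} shows that, for inertial systems, these features cannot be avoided if both IFTs are to hold with a house-keeping part that depends only on the trajectory. In addition, dissipation caused by driving within an interval counts towards $\Shk$ whenever no preparation can avoid it. To separate driving from broken detailed balance, one should choose intervals over which the protocol is constant.

The proofs of Eq.~(\ref{main}) and of uniqueness used only the Markov property, positivity of the transition densities and Eq.~(\ref{micro}). They therefore also cover correlated noise, and the master equations with odd variables of \cite{SFprl,LKP}, whenever those properties hold. On a finite state space the echo state exists by the Perron-Frobenius theorem. We have not settled its existence for unbounded non-conservative forces. Nor have we treated the overdamped limit in a temperature gradient, where the velocities carry an entropy production of their own \cite{SF}. Both seem natural next steps.

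\appendix

\section{Existence of the echo state and long intervals}
\label{app:exist}

We use Harris' theorem in the following form \cite{HM}. Suppose that a Markov kernel and a function $V\ge0$ satisfy $\langle V(\z')\rangle_{\z}\le\lambda V(\z)+B$ with $\lambda<1$. Suppose also that, on each set $\{V\le R\}$, the kernel is bounded below by a positive multiple of a fixed probability measure. Then there is a unique invariant distribution, under which $\langle V\rangle\le B/(1-\lambda)$. Moreover, the distribution after $k$ steps from $\z$ differs from it in total variation by at most $B'r^k[1+V(\z)]$, for constants $B'$ and $r<1$.

For Eq.~(\ref{kramers}) on $\mathbb{R}^d$, take the energy norm $V=(m|v|^2+x\cdot Kx)^{1/2}$. With $\Gamma$ as in example I,
\begin{equation}
\z(\tau)=e^{\Gamma\tau}\z(0)+\boldsymbol{\xi},
\label{voc}
\end{equation}
where $\boldsymbol{\xi}$ is the integral of $e^{\Gamma(\tau-t)}$ against the force $F$ and the noise. Along the linear flow, $dV^2/dt=-2m\gamma|v|^2$, and $v$ cannot vanish throughout an interval unless $Kx=0$ as well. The operator norm $\lambda_\tau$ of $e^{\Gamma\tau}$ is therefore less than one for $\tau>0$. It is non-increasing, and it decays exponentially because it is submultiplicative. As $F_j$ and $T_j$ are bounded, each moment of $\boldsymbol{\xi}$ is bounded uniformly in $\tau$ and $\z(0)$. Hence
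\begin{equation}
\langle V(\z(\tau))\rangle_{\z}\le\lambda_\tau V(\z)+B,
\label{drift}
\end{equation}
with $B$ independent of $\tau$. On the torus, the same argument applied to $v$ alone gives Eq.~(\ref{drift}) with $V=\sqrt m\,|v|$ and $\lambda_\tau=e^{-\gamma\tau}$. The bound holds for the reversed protocol too, and $V(\ep\z)=V(\z)$. So $\Ec$ satisfies it with the constants $\lambda_\tau^2$ and $(1+\lambda_\tau)B$.

For the lower bound we use the density estimates of \cite{DM} and of theorem 1.1 of \cite{CMPZ}. They apply to position-velocity SDEs with Lipschitz drift and with bounded, Lipschitz, uniformly non-degenerate noise on the velocities. Over a fixed duration the transition density is continuous and is at least $c\exp(-|\z'-\Phi(\z)|^2/c)$ for some $c>0$, where $\Phi$ is a deterministic flow of at most linear growth. Consequently
\begin{equation}
P(\z'|\z)\ge c_1\exp\left\{-c_2\left[V(\z)^2+V(\z')^2\right]\right\},
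\label{lower}
\end{equation}
with positive constants that depend on the duration. On the torus we lift the process to $\mathbb{R}^d$ and keep one periodic image. The kernel of $\Rb$ obeys a bound of the same form, and hence so does that of $\Ec$. Harris' theorem now gives an echo state, and
\begin{equation}
\int d\z\,q_0V\le\frac{B}{1-\lambda_\tau}.
\label{moment}
\end{equation}

Now let the protocol be constant. Applying the theorem to the evolution over unit time gives $\pst$. All its moments are finite, by Eq.~(\ref{voc}). The bound (\ref{moment}) is uniform for $\tau\ge1$, so $q_\tau\to\pst$ exponentially fast in $L^1$, and $q_0\to\ep\pst$ by Eq.~(\ref{mirror}). Also $p_\tau\to\pst$ in $L^1$ for any fixed preparation, by dominated convergence.

We use the following elementary fact, here and in appendix \ref{app:od}. Suppose that densities $g_k$ converge in $L^1$ to a positive density $g$, and that the densities of random variables $Z_k$ converge in $L^1$. Then $\ln(g_k/g)(Z_k)\to0$ in probability. Indeed, $g_k/g\to1$ in probability under $g$, and therefore under the limiting density of the $Z_k$. Applying this to
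\begin{equation}
\Sex-\Delta S_1-\psi(\z(0))=\ln\frac{q_\tau}{\pst}(\z(\tau))-\ln\frac{q_0}{\ep\pst}(\z(0))
\end{equation}
proves the first limit in Eq.~(\ref{long}). The second follows by subtraction from $\Stot$.

Finally, by Eqs.~(\ref{drift}) and (\ref{moment}), $q(\cdot,\tau-1)$ has at least half its weight in a set $\{V\le R\}$ that is independent of $\tau\ge1$. Using Eq.~(\ref{lower}) over the last unit of time gives $q_0=\ep q_\tau\ge c_3e^{-c_2V^2}$, with constants independent of $\tau$. Therefore
\begin{equation}
\langle\Sex\rangle\le\KL(p_0\|q_0)\le\int d\z\,p_0\left(\ln p_0+c_2V^2\right)-\ln c_3
\end{equation}
for all $\tau\ge1$.

\section{Vanishing of the house-keeping contribution}
\label{app:db}

Let the protocol be constant. If $\Stot=0$ in the stationary state, then $\Shk^f=0$ for $f_0=\pst$. Equation (\ref{forward}) shows that $\pst$ is the echo state, and so $\Shk=0$.

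Conversely, suppose that $\Shk=0$ for some $\tau$. Consider three consecutive pieces of a trajectory, each of duration $\tau/2$, with end points $\z^0,\ldots,\z^3$ and medium entropy changes $s_1,s_2,s_3$. By time homogeneity,
\begin{equation}
s_1+s_2=\ln\frac{q_\tau(\z^2)}{q_0(\z^0)},\qquad
s_2+s_3=\ln\frac{q_\tau(\z^3)}{q_0(\z^1)} .
\label{pieces}
\end{equation}
Subtracting these gives
\begin{equation}
s_1-\ln\frac{q_0(\z^1)}{q_0(\z^0)}=s_3-\ln\frac{q_\tau(\z^3)}{q_\tau(\z^2)} .
\end{equation}
The left side depends only on the first piece, and the right side only on the third. The transition density from $\z^1$ to $\z^2$ is positive, so the joint law of these two pieces has the same null sets as the product of their laws. Both sides must therefore equal a constant $c$.

By time homogeneity again, $s_2=\ln[q_0(\z^2)/q_0(\z^1)]+c$. The first of Eqs.~(\ref{pieces}) now gives $q_\tau=e^{2c}q_0$, and normalisation requires $c=0$. Thus $q_0$ is invariant under $\Pf$ and equals $\pst$, so that $\Stot=\Shk=0$ in the stationary state. Lastly, a quantity that obeys an IFT has zero mean only if it vanishes almost surely. Hence $\langle\Shk\rangle>0$ whenever detailed balance fails.

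\section{Short intervals}
\label{app:short}

Consider one interval $[t_0,t_0+h]$ in the setting of Eq.~(\ref{short}). All constants below are independent of $t_0$ and $h$. Let $\chi(s)=\min(s,2h-s)$ on $[0,2h]$, extended periodically, and let $t(s)=t_0+\chi(s)$. Join the two legs of the echo into a continuous periodic function $g(s)$, equal to $q(\cdot,t(s))$ where $\chi'=1$ and to $\hat q(\cdot,t(s))$ where $\chi'=-1$. By Eq.~(\ref{hat}),
\begin{equation}
\partial_sg=\Lambda(s)g,\qquad\Lambda(s)=\Li(t(s))+\chi'(s)\Lr(t(s)).
\end{equation}
This is a uniformly elliptic Fokker-Planck operator, and all spatial derivatives of its coefficients are uniformly bounded.

Let $U(s,s')$ be its propagator. Aronson's two-sided Gaussian bounds \cite{Aronson} require no regularity in time. They show that the kernel of $U(s+1,s)$ on the torus lies between two positive constants. The lower bound makes $U(s+1,s)$ a strict $L^1$ contraction on functions of zero integral, and the upper bound makes it bounded from $L^1$ to $L^2$. The usual parabolic energy estimates make $U$ bounded on each Sobolev space $H^k$ over bounded times, and from $L^2$ to $H^k$ over unit time. Together these give
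\begin{equation}
\|U(s,s')\eta\|_{H^k}\le B_ke^{-c(s-s')}\|\eta\|_{H^k}\qquad\text{whenever }\int\eta=0 .
\label{decay}
\end{equation}

Put $u=\pir(\cdot,t_0)$, $b=\Lr(t_0)u$ and $r=g-u-\chi b$. The function $r$ is periodic and has zero integral. Since $\Li(t_0)u=0$, it obeys $\partial_sr=\Lambda r+\eta$ with
\begin{equation}
\eta=\left[\Li(t(s))-\Li(t_0)\right]u+\chi'\left[\Lr(t(s))-\Lr(t_0)\right]u+\chi\Lambda b .
\end{equation}
Each term has zero integral and is $O(h)$ in every $H^k$. By periodicity and Eq.~(\ref{decay}),
\begin{equation}
r(s)=\int_{-\infty}^sU(s,s')\eta(s')\,ds'=O(h)\quad\text{in }H^k .
\end{equation}
The density $\pir$ is smooth in $(\z,t)$ and bounded away from zero. Taking $k>n/2+1$, we conclude that $\hat q-\pir$ and its gradient are uniformly $O(h)$, and hence that $w_i[\hat q]=w_i[\pir]+O(h)$. Summing Eq.~(\ref{hksde}) over the intervals and using the Ito isometry proves Eq.~(\ref{short}).

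Over the whole process, $\Shk$ and $\Smed$ are Ito integrals whose coefficients are bounded uniformly for small $h$. The variables $e^{-\Shk}$ and $e^{\Shk-\Smed}$ thus have uniformly bounded second moments from every starting point. Furthermore
\begin{equation}
\left\langle e^{-\Sex}\right\rangle=\int d\z\,\left\langle p_\tau(\z(\tau))\,e^{\Shk-\Smed}\right\rangle_{\z},
\end{equation}
and $p_\tau$ is bounded. Both IFTs therefore pass to the limit $h\to0$.

\section{The overdamped limit}
\label{app:od}

In this appendix densities refer to the variables $x$ and $u=v\sqrt{m/T}$, and $M(u)$ is the standard Gaussian density. The dynamics read
\begin{equation}
dx=\sqrt{T/m}\,u\,dt,\qquad
du=-\gamma u\,dt+\frac{F(x)}{\sqrt{mT}}dt+\sqrt{2\gamma}\,dW,\qquad\gamma=\zeta/m ,
\end{equation}
and Eqs.~(\ref{hkf}) and (\ref{smedk}) give
\begin{equation}
\Shk=\frac1T\int_0^\tau F\cdot dx+\ln\frac{q_0}{M}(\z(0))-\ln\frac{q_\tau}{M}(\z(\tau)).
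\label{hkod}
\end{equation}

We first treat the work, by the standard small-mass argument \cite{Freidlin}. The velocity $u(t)$ is the sum of $e^{-\gamma t}u(0)$, a term bounded by a multiple of $\sqrt m$, and a centred Gaussian with covariance at most the identity. Its moments are thus bounded uniformly in $t$ and $m\le1$, for $u(0)$ in a bounded set. With $\kappa=\sqrt{mT}/\zeta$, the variable $Y=x+\kappa u$ obeys
\begin{equation}
dY=\frac{F(x)}{\zeta}dt+\sqrt{\frac{2T}{\zeta}}\,dW .
\end{equation}
The overdamped process $\bar x$ starts at $x(0)$ and obeys the same equation with $F(\bar x)$ in place of $F(x)$. Gronwall's inequality gives $\langle|x(t)-\bar x(t)|^2\rangle=O(m)$, uniformly for $t\le\tau$ and bounded $u(0)$. Integration by parts gives
\begin{equation}
\int F\cdot dx=\int F\cdot dY-\kappa\left[F\cdot u\right]_0^\tau+\frac T\zeta\int(\nabla\cdot F+Q)\,dt,
\qquad Q=\sum_{ij}(u_iu_j-\delta_{ij})\partial_jF_i .
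\end{equation}
By Ito's formula, $dQ$ equals $-2\gamma Q\,dt$ plus drift and noise terms bounded by $m^{-1/2}$ times a polynomial in $|u|$. Dividing by $2\gamma$ shows that $\int Q\,dt=O(\sqrt m)$ in root mean square. The term in $\nabla\cdot F$ is the Stratonovich correction, so $\int F\cdot dx\to\int F\circ d\bar x$ in probability.

Next we show that the transition density converges. Let $\bar P$ be the overdamped transition density over the time $\tau$, and $\bar\Pf$ the corresponding operator. We claim that
\begin{equation}
\int dx'du'\,\left|P(x',u'|x,u)-\bar P(x'|x)M(u')\right|\to0
\label{tv}
\end{equation}
uniformly in $x$ and in bounded $u$.

Switch off the force in both processes during a final period $\delta$. By Girsanov's theorem, the relative entropy of each original path law to its modified version is at most $\delta\max|F|^2/4\zeta T$. By Pinsker's inequality, each final density therefore changes by $O(\sqrt\delta)$ in $L^1$, uniformly in $m$. During the free period, the inertial kernel lifted to $\mathbb{R}^d$ is Gaussian. Starting from $(x,u)$, its mean tends to $(x,0)$ and its covariance to ${\rm diag}(2T\delta/\zeta,1)$. It thus converges in $L^1$, uniformly for bounded $u$, to the free overdamped kernel times $M$. The latter is a Lipschitz function of $x$ in the $L^1$ norm. At time $\tau-\delta$ the moments of $u$ are bounded, and $x-\bar x\to0$ in mean square. So Eq.~(\ref{tv}) holds for the modified processes, and letting $\delta\to0$ after $m\to0$ proves the claim.

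The bounds on $u(t)$ give Eq.~(\ref{drift}) for $V=|u|$ with $B$ independent of $m\le1$. By Eq.~(\ref{moment}), the mean of $|u|$ in the echo state stays bounded as $m\to0$. Let $\rho_m$ be the position marginal of $q_0$. Equation (\ref{tv}) then gives
\begin{equation}
\left\|q_\tau-(\bar\Pf\rho_m)M\right\|_1\to0 .
\end{equation}
But $q_\tau=\ep q_0$ also has the marginal $\rho_m$, so $\|\rho_m-\bar\Pf\rho_m\|_1\to0$. On the torus, $\bar P$ is bounded below by a positive constant, so $\bar\Pf$ contracts functions of zero integral by a factor $1-c<1$. Therefore
\begin{equation}
\|\rho_m-\rho^{\rm st}\|_1\le c^{-1}\|\rho_m-\bar\Pf\rho_m\|_1\to0 ,
\end{equation}
and both $q_0$ and $q_\tau$ converge to $\rho^{\rm st}M$ in $L^1$.

By Eq.~(\ref{tv}), $p_\tau$ converges in $L^1$ as well. The fact noted in appendix \ref{app:exist} then allows us to replace $q_0/M$ and $q_\tau/M$ in Eq.~(\ref{hkod}) by the smooth positive function $\rho^{\rm st}$, which proves Eq.~(\ref{od}). If the initial velocities are Maxwellian and independent of position, the same replacements show that $\Sex$ tends to the overdamped non-adiabatic entropy production.

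\end{document}
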